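\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{On the minimum weight of separating union-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of sets is union-closed if it contains the union of any two of its members, and separating if no two points lie in exactly the same members. Its weight is the sum of the sizes of its members. For a separating union-closed family of $m$ sets on $n$ points, the weight is at least $\frac12 m\log_2 m$ by a theorem of Reimer, and at least about $\frac12 n^2$ by a theorem of Falgas-Ravry, who conjectured in 2011 that the two bounds can asymptotically be added. We prove this conjecture. In fact, we determine the minimum weight exactly for all $n$ and $m$, and we show that only one family attains it, up to relabelling. We also prove Falgas-Ravry's more general conjecture on the $\ell$-fold weight. Finally, we verify Frankl's union-closed sets conjecture for all separating families with $m\le 4n$, and asymptotically for $m\le(3+\sqrt5-o(1))n$. The range known before was $m\le(2+o(1))n$.
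\end{abstract}

\maketitle

\section{Introduction}

A finite family $\cF$ of sets is \emph{union-closed} if $A\cup B\in\cF$ whenever $A,B\in\cF$. We write $[n]=\{1,2,\ldots,n\}$ and $[0]=\emptyset$, and for $n\geq1$ we say that $\cF$ is a family \emph{on} $[n]$ if the union of its members is $[n]$. The \emph{degree} $d(x)$ of a point $x$ is the number of members that contain it. Our subject is the \emph{weight}
$$w(\cF)=\sum_{A\in\cF}|A|=\sum_{x\in[n]}d(x).$$
The interest in this quantity comes from Frankl's conjecture, which states that every union-closed family with a nonempty member has a point that lies in at least half of its members. See \cite{bruhn} for a survey.

Reimer \cite{reimer} proved that a union-closed family with $m$ members satisfies
\begin{equation}\label{eq:reimer}
w(\cF)\geq\frac12 m\log_2 m .
\end{equation}
Balla, Bollob\'as and Eccles \cite{bbe} later found the exact minimum for each $m$. It is attained by a family on $\lceil\log_2 m\rceil$ points that was constructed by Cz\'edli, Mar\'oti and Schmidt \cite{cms}.

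In order to pass from the weight to the degrees, one has to take the number of points into account as well. Since points can be duplicated at will, this is only meaningful for \emph{separating} families, in which no two points lie in exactly the same members. Frankl's conjecture reduces to this case at once. Falgas-Ravry \cite{fr} raised the problem of minimizing the weight of a separating union-closed family with $n$ points and $m$ members. He showed that such a family contains a ``staircase'' of large sets, whose total size is at least about $\frac12n^2$. By placing a chain on top of a family that resembles a power set, he also obtained examples whose weight is at most $\frac12m\log_2m+\binom{n+1}{2}+m$.

These bounds differ by a factor of up to $2$ when $n$ is of order $\sqrt{m\log_2 m}$, which is precisely where the average degree is smallest. Falgas-Ravry conjectured \cite[Conjecture 2]{fr} that his upper bound is the truth: if $n\sim c\sqrt{m\log_2m}$, then
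\begin{equation}\label{eq:conj}
w(\cF)\geq\Big(\frac{1+c^2}{2}+o(1)\Big)m\log_2m .
\end{equation}
(In \cite{fr}, one point is allowed to lie in no member. Deleting it lowers $n$ by one and does not affect the asymptotic statements.)

We prove this conjecture by solving the minimization problem exactly. Separating union-closed families on $[n]$ with $m$ members exist if and only if $n\le m\le 2^n$. If $m=n$, then the empty set is not a member (Lemma~\ref{lem:stair}), and adding it reduces this case to $m=n+1$. So let $n+1\le m\le 2^n$. Throughout the paper, we set
\begin{equation}\label{eq:parameters}
k=\min\{j\geq0 : 2^j-j\geq m-n\},\qquad t=m-n+k,\qquad r=2^k-t .
\end{equation}
The \emph{binary value} of a finite set $X$ of positive integers is $\nu(X)=\sum_{i\in X}2^{i-1}$. Let $\cI_u$ be the family of the $u$ sets with $\nu(X)<u$. Its weight $e(u)=w(\cI_u)$ is the total number of ones in the binary expansions of $0,1,\ldots,u-1$. Now define
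$$\cH=2^{[k]}\setminus\big\{X\cup\{k\}:X\in\cI_r\big\},\qquad
\cE(n,m)=\cH\cup\big\{[k+1],[k+2],\ldots,[n]\big\}.$$
Thus $\cE(n,m)$ is a chain placed on top of the Cz\'edli--Mar\'oti--Schmidt family with $t$ members. Figure~\ref{fig:example} shows an example.

\begin{theorem}\label{thm:main}
Let $\cF$ be a separating union-closed family on $[n]$ with $m\geq n+1$ members. Then
$$w(\cF)\geq W(n,m):=(k+1)t-2^k-e(t)+\binom{n+1}{2}-\binom{k+1}{2}.$$
Equality holds if and only if $\cF$ is obtained from $\cE(n,m)$ by a permutation of $[n]$.
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\node (o) at (0,0) {$\emptyset$};
\node (a) at (1.4,0.6) {$1$};
\node (b) at (1.4,-0.6) {$2$};
\node (ab) at (2.9,0.6) {$12$};
\node (bc) at (2.9,-0.6) {$23$};
\node (c3) at (4.5,0) {$123$};
\node (c4) at (6.2,0) {$1234$};
\node (c5) at (8,0) {$12345$};
\draw (o)--(a)--(ab)--(c3)--(c4)--(c5);
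\draw (o)--(b)--(bc)--(c3);
\draw (b)--(ab);
\end{tikzpicture}
\caption{The family $\cE(5,8)$, for which $k=3$ and $t=6$. Its weight is $18$, while the construction in \cite{fr} gives $20$.}
\label{fig:example}
\end{figure}

We will see in Corollary~\ref{cor:asymp} that $W(n,m)\sim\frac12(n^2+m\log_2m)$, which gives~\eqref{eq:conj}. Falgas-Ravry also studied the \emph{$\ell$-fold weight} $w_\ell(\cF)=\sum_{A\in\cF}\binom{|A|}{\ell}$, where his bounds leave the same factor of $2$. The next theorem confirms his conjecture for this quantity \cite[Conjecture 4]{fr}.

\begin{theorem}\label{thm:fold}
Fix an integer $\ell\geq1$. As $m\to\infty$, the minimum $\ell$-fold weight of a separating union-closed family on $[n]$ with $m$ members is
$$(1+o(1))\Big(\frac{n^{\ell+1}}{(\ell+1)!}+\frac{m(\log_2m)^\ell}{2^\ell\,\ell!}\Big),$$
uniformly for all $n$ with $n\le m\le2^n$.
\end{theorem}

One would like to prove these results by removing the staircase and applying~\eqref{eq:reimer} to the remaining sets. However, the remaining sets need not form a union-closed family. We get around this by treating Reimer's bound as the difference of two estimates: a packing inequality for subcubes, which passes to every subfamily, and an upper bound on the weight of an auxiliary family that is closed under taking subsets. If the points are ordered by degree, then the staircase corresponds exactly to the sets of size at most one in the auxiliary family. Both estimates can therefore be adjusted for the staircase without any loss.

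Removing the staircase also has a consequence for Frankl's conjecture itself. It follows from \cite{fr} that the conjecture holds for separating families with $m\le2n$ (see \cite[Theorem 23]{bruhn}), and Ma\ss berg \cite{massberg} extended this to $m\le 2n+2n/(\log_2n-\log_2\log_2n)$. We obtain a larger range by applying the entropy method of Gilmer \cite{gilmer} to the sets outside the staircase.

\begin{theorem}\label{thm:frankl}
Let $\cF$ be a separating union-closed family on $[n]$ with $m$ members. If $m\le4n$, then $\cF$ satisfies Frankl's conjecture. Moreover, for all $m\geq2$, some point has degree at least
$$n+\frac{3-\sqrt5}{2}(m-n)-O\Big(\frac{m}{\log m}\Big).$$
In particular, for every fixed $c<3+\sqrt5\approx5.236$, the conjecture holds if $m\le cn$ and $n$ is large enough.
\end{theorem}

The subcubes and the auxiliary family are constructed in Section~\ref{sec:keys}. The inequality in Theorem~\ref{thm:main} is proved in Section~\ref{sec:minimum}, and the case of equality is treated in Section~\ref{sec:optimal}. Sections~\ref{sec:fold} and~\ref{sec:frankl} contain the proofs of Theorems~\ref{thm:fold} and~\ref{thm:frankl} respectively.

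\section{Keys of a union-closed family}\label{sec:keys}

Call a separating union-closed family on $[n]$ \emph{standard} if it contains the empty set and $d(1)\geq d(2)\geq\cdots\geq d(n)$. In this section, $\cF$ is a standard family with $m$ members. We attach to it a \emph{down-set}, i.e., a family that is closed under taking subsets, and we bound the weight of this down-set.

For $Y\subseteq[n]$, let $M(Y)$ be the union of all members of $\cF$ that are disjoint from $Y$. Then $M(Y)\in\cF$, and a member of $\cF$ is disjoint from $Y$ if and only if it is contained in $M(Y)$. Hence $M(Y)=M(Y')$ holds if and only if $Y$ and $Y'$ meet the same members. It follows that
\begin{equation}\label{eq:congruence}
M(Y)=M(Y')\quad\Longrightarrow\quad M(Y\cup Z)=M(Y'\cup Z)\ \text{ for all }Z\subseteq[n].
\end{equation}
We also write $X^\circ=M([n]\setminus X)$ for the largest member of $\cF$ that is contained in $X$.

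Every $A\in\cF$ is of the form $M(Y)$, for instance with $Y=[n]\setminus A$. Among all such sets $Y$, we call the one with the least binary value the \emph{key} of $A$ and denote it by $K_A$. Note that $K_A$ is disjoint from $A$. Set
$$\cK=\{K_A:A\in\cF\},\qquad \cQ_A=\{X: A\subseteq X\subseteq[n]\setminus K_A\},\qquad \lambda(A)=|A|+|K_A| ,$$
so that $\cQ_A$ is a subcube of $2^{[n]}$ with $2^{n-\lambda(A)}$ elements.

A system of subcubes with the properties in the following lemma is the main ingredient of Reimer's proof \cite{reimer}, where it is constructed by compressions. The device of choosing a least generator for each closed set is known from formal concept analysis \cite{dong,hamrouni}. We use it because it allows us to compute certain keys explicitly.

\begin{lemma}\label{lem:keys}
The family $\cK$ is a down-set with $m$ members. Every $X\in\cQ_A$ satisfies $X^\circ=A$. In particular, the subcubes $\cQ_A$ are pairwise disjoint, and
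\begin{equation}\label{eq:packing}
\sum_{A\in\cF}2^{-\lambda(A)}\le1 ,
\end{equation}
with equality if and only if they cover $2^{[n]}$.
\end{lemma}

\begin{proof}
Distinct members have distinct keys, since $A=M(K_A)$. Let $Y\subseteq K_A$, put $Z=K_A\setminus Y$, and let $Y'$ be the key of $M(Y)$. By~\eqref{eq:congruence}, we have $M(Y'\cup Z)=A$. Therefore
$$\nu(Y)+\nu(Z)=\nu(K_A)\le\nu(Y'\cup Z)\le\nu(Y')+\nu(Z).$$
The minimality of $\nu(Y')$ now gives $Y=Y'\in\cK$, so $\cK$ is a down-set.

If $X\in\cQ_A$, then every member of $\cF$ contained in $X$ is disjoint from $K_A$ and thus contained in $A$. Since $A\subseteq X$, this means that $X^\circ=A$. The last statement follows by counting the elements of the subcubes.
\end{proof}

Next we define the \emph{staircase} of $\cF$ by
$$S_j=M(\{j+1\})\quad(0\le j<n),\qquad S_n=M(\emptyset)=[n].$$
The inclusion in the next lemma is due to Falgas-Ravry \cite[Lemma 2]{fr}.

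\begin{lemma}\label{lem:stair}
We have $[j]\subseteq S_j$ for $0\le j\le n$. The key of $S_j$ is $\{j+1\}$ if $j<n$, and the key of $S_n$ is empty. In particular, the sets $S_0,S_1,\ldots,S_n$ are distinct, and $m\geq n+1$.
\end{lemma}

\begin{proof}
The statements about $S_n$ are clear, so let $j<n$ and $i\in[j]$. If every member containing $i$ also contained $j+1$, then $d(i)\geq d(j+1)$ would force these two points to lie in the same members. As $\cF$ is separating, some member contains $i$ but not $j+1$. Hence $i\in S_j$.

A set $Y$ with $\nu(Y)<\nu(\{j+1\})$ is a subset of $[j]$, and thus of $S_j$. If $M(Y)=S_j$, then $Y$ is also disjoint from $S_j$, so $Y=\emptyset$. But $M(\emptyset)=[n]\neq S_j$. Thus $\{j+1\}$ is the key of $S_j$.
\end{proof}

So $\cK$ contains all $n$ singletons, and this limits its weight. To find the exact limit, we use the Kruskal--Katona theorem.

\begin{theorem}[{\cite{katona,kruskal}}]\label{thm:kk}
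Let $0\le i<s$ and $N\geq1$. Among all families of $N$ sets of size $s$, the number of $i$-element sets that are contained in some member is smallest for the family of the $N$ sets of size $s$ with the least binary values.
\end{theorem}

\begin{lemma}\label{lem:levels}
Let $\cD$ be a finite down-set, and let $u\geq1$ and $h\geq0$. Let $a_i$ and $b_i$ be the numbers of $i$-element sets in $\cD$ and $\cI_u$ respectively. If $\sum_{i\geq h}a_i=\sum_{i\geq h}b_i$, then
$$\sum_{i\geq h}ia_i\le\sum_{i\geq h}ib_i ,$$
with equality only if $a_i=b_i$ for all $i\geq h$.
\end{lemma}

\begin{proof}
Suppose that $a_i\neq b_i$ for some $i\geq h$. Then there is a largest $s\geq h$ with $a_s>b_s$, and $s\geq1$ because $a_0\le1=b_0$. We claim that $a_i\geq b_i$ for all $i<s$.

Let $X$ be the $(b_s+1)$-th set of size $s$ in the order of binary values, so that $\nu(X)\geq u$. By Theorem~\ref{thm:kk}, it suffices to show that every $i$-element set $Y\in\cI_u$ lies in an $s$-element set $Z$ with $\nu(Z)\le\nu(X)$. If $Y\subseteq X$, take $Z=X$. Otherwise, let $p$ be the largest element of the symmetric difference of $X$ and $Y$. Since $\nu(Y)<\nu(X)$, we have $p\in X$, and since $Y\not\subseteq X$, some element of $[p-1]$ is missing from $X$. Hence the set $U=[p-1]\cup(X\setminus[p])$ has at least $s$ elements. Moreover, $Y\subseteq U$ and $\nu(U)<\nu(X)$. Any $s$-element set $Z$ with $Y\subseteq Z\subseteq U$ will do, which proves the claim.

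Now consider the identity
$$\sum_{i\geq h}i(a_i-b_i)=\sum_{i\geq h}(i-s)(a_i-b_i).$$
By the claim and the choice of $s$, no term on the right is positive. Since $a_s>b_s$ and the totals agree, there is an index $i\geq h$ other than $s$ with $a_i\neq b_i$. So the sum is negative.
\end{proof}

We record some facts about the parameters in~\eqref{eq:parameters}. We have $k\le n$, since $m\le2^n$. If $m=n+1$, then $k=0$ and $t=1$. Otherwise $k\geq2$, and the minimality of $k$ gives $t\geq2^{k-1}+2$. In either case,
\begin{equation}\label{eq:range}
2^{k-1}<t\le2^k\qquad\text{and}\qquad 0\le r<2^{k-1}.
\end{equation}

\begin{corollary}\label{cor:keys}
We have $w(\cK)\le e(t)+n-k$.
\end{corollary}

\begin{proof}
The down-set $\cK$ contains $n$ singletons by Lemma~\ref{lem:stair}, and $\cI_t$ contains exactly $k$ singletons by~\eqref{eq:range}. Thus both have $m-n-1=t-k-1$ members of size at least two. Apply Lemma~\ref{lem:levels} with $u=t$ and $h=2$, and add the singletons.
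\end{proof}

\section{The minimum weight}\label{sec:minimum}

We begin with the construction and then prove the matching lower bound. It will be convenient to write
$$\beta=(k+1)t-2^k-e(t)=kt-r-e(t),$$
so that $W(n,m)=\beta+\sum_{j=k+1}^nj$.

\begin{lemma}\label{lem:construction}
The family $\cE(n,m)$ is a separating union-closed family on $[n]$ with $m$ members and weight $W(n,m)$. If $m<2^n$, then $W(n,m)<W(n,m+1)$.
\end{lemma}

\begin{proof}
The first statement is clear for $k=0$, so let $k\geq2$. By~\eqref{eq:range}, $\cI_r$ is a down-set that consists of proper subsets of $[k-1]$. Thus $\cH$ has $t$ members. It contains all subsets of $[k-1]$, and with any member that contains $k$, it contains all supersets of that member within $[k]$. So $\cH$ is union-closed, and the same follows for $\cE(n,m)$. The latter family has $t+n-k=m$ members, and it is separating because it contains $[j]$ for $0\le j\le n$.

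Taking complements in $[k]$ maps $\cI_r$ onto $2^{[k]}\setminus\cI_t$, which shows that $kr-e(r)=k2^{k-1}-e(t)$. Consequently,
$$w(\cH)=k2^{k-1}-r-e(r)=k2^k-kr-r-e(t)=\beta .$$

Finally, replace $m$ by $m+1$. Either $k$ stays the same and $r$ decreases by one, or $k$ increases, in which case the new family contains all subsets of the old set $[k]$. In both cases $\cE(n,m)\subseteq\cE(n,m+1)$. The additional member is not empty, so the weight increases.
\end{proof}

For a standard family $\cF$, let
$$\cR=\cF\setminus\{S_{k+1},S_{k+2},\ldots,S_n\}.$$
This family has $t$ members and need not be union-closed. The next proposition shows that it is nevertheless at least as heavy as $\cH$. For the proof, we use the function
$$g(a)=a-(k+1)+2^{k-a}$$
of an integer variable $a$. We have $g(k-1)=g(k)=0$ and $g(k+1)=\frac12$, and $g(a)\geq1$ for all other $a$. By the definition of $g$,
\begin{equation}\label{eq:delta}
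\sum_{A\in\cR}\lambda(A)=(k+1)t-2^k+\delta,\qquad\text{where}\quad
\delta=\sum_{A\in\cR}g(\lambda(A))+2^k\Big(1-\sum_{A\in\cR}2^{-\lambda(A)}\Big).
\end{equation}
The first equation shows that $\delta$ is an integer. By~\eqref{eq:packing}, both parts of $\delta$ are nonnegative.

\begin{proposition}\label{prop:rest}
For every standard family, we have $w(\cR)\geq\beta$. If equality holds, then $\delta=0$ in the case $k=n$, and $\delta=1$ in the case $k<n$.
\end{proposition}

\begin{proof}
We start from
$$w(\cR)=\sum_{A\in\cR}\lambda(A)-\sum_{A\in\cR}|K_A| .$$
If $k=n$, then $\cR=\cF$, and the last sum is at most $e(t)$ by Corollary~\ref{cor:keys}. So~\eqref{eq:delta} yields $w(\cR)\geq\beta+\delta$.

Now let $k<n$. By Lemma~\ref{lem:stair}, the keys of $S_{k+1},\ldots,S_n$ have total size $n-k-1$. Corollary~\ref{cor:keys} therefore gives
$$\sum_{A\in\cR}|K_A|=w(\cK)-(n-k-1)\le e(t)+1 ,$$
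and we obtain $w(\cR)\geq\beta+\delta-1$. As $\cR$ is a proper subfamily of $\cF$, inequality~\eqref{eq:packing} implies $\sum_{A\in\cR}2^{-\lambda(A)}<1$. Thus $\delta$ is a positive integer, and the statement follows.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
If $\emptyset\in\cF$, then we can relabel the points so that $\cF$ is standard. Proposition~\ref{prop:rest} and Lemma~\ref{lem:stair} give
\begin{equation}\label{eq:total}
w(\cF)=w(\cR)+\sum_{j=k+1}^n|S_j|\geq\beta+\sum_{j=k+1}^nj=W(n,m).
\end{equation}
If $\emptyset\notin\cF$, we apply this to $\cF\cup\{\emptyset\}$ and use Lemma~\ref{lem:construction} to get
\begin{equation}\label{eq:noempty}
w(\cF)\geq W(n,m+1)>W(n,m).
\end{equation}
So the inequality holds in both cases.
\end{proof}

Let us also estimate $\beta$. The $i$-th binary digit of the numbers $0,1,2,\ldots$ runs through alternating blocks of $2^{i-1}$ zeros and $2^{i-1}$ ones. Hence the point $i$ lies in at least $(t-2^{i-1})/2$ and at most $t/2$ members of $\cI_t$. Summing over $i\in[k]$, we find $\frac12kt-2^{k-1}\le e(t)\le\frac12kt$. Together with~\eqref{eq:range}, this gives
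\begin{equation}\label{eq:beta}
\Big|\beta-\frac{kt}{2}\Big|\le t .
\end{equation}

\begin{corollary}\label{cor:asymp}
Let $m\geq2$ and $n\le m\le2^n$. The minimum weight of a separating union-closed family on $[n]$ with $m$ members is
$$\Big(1+O\Big(\frac1{\log m}\Big)\Big)\frac{n^2+m\log_2m}{2},$$
with an absolute implied constant. In particular, \eqref{eq:conj} holds. If only $m$ is given, then the minimum of the average degree $w(\cF)/n$ is $(1+O(1/\log m))\sqrt{m\log_2m}$.
\end{corollary}

\begin{proof}
The minimum for $m=n$ is $W(n,n+1)$, so we may assume that $m\geq n+1$. By~\eqref{eq:range} and~\eqref{eq:beta}, we have $\beta=\frac12t\log_2t+O(t)$. Since $0\le m-t\le n$ and $k=O(\log m)$, it follows that
$$W(n,m)=\frac{n^2+m\log_2m}{2}+O(m+n\log m).$$
The main term is at least $\frac12m\log_2m$ and at least $n\sqrt{m\log_2m}$, so the relative error is $O(1/\log m)$. The second of these bounds also gives the lower bound on the average degree. For the upper bound, take $n=\lceil\sqrt{m\log_2m}\,\rceil$, which is admissible for large $m$.
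\end{proof}

The lower bound on the average degree in \cite{fr} is asymptotically half of this value.

\section{Structure of optimal families}\label{sec:optimal}

A family that attains equality in Theorem~\ref{thm:main} will be called \emph{optimal}. We show that the subcubes of an optimal family partition $2^{[n]}$, and that this determines the family. The following fact about down-sets is known from the edge-isoperimetric problem in the cube \cite{hart}. We include the short deduction from Lemma~\ref{lem:levels}.

\begin{lemma}\label{lem:unique}
A down-set $\cD$ with $u\geq1$ members and weight $e(u)$ is equal to $\cI_u$ after a relabelling of the points.
\end{lemma}

\begin{proof}
We use induction on $u$. By Lemma~\ref{lem:levels} with $h=0$, the families $\cD$ and $\cI_u$ have the same number of sets of each size. Let $2^p\le u<2^{p+1}$. Since $[p]\in\cI_u$, the down-set $\cD$ has a member of size $p$, which we may take to be $[p]$. If $u=2^p$, we are done. Otherwise both families have exactly $p+1$ singletons, and we may assume that
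$$\cD=2^{[p]}\cup\big\{X\cup\{p+1\}:X\in\cD'\big\}$$
for a down-set $\cD'\subseteq2^{[p]}$ with $u'=u-2^p$ members. The family $\cI_u$ has the same form, with $\cI_{u'}$ in place of $\cD'$. Hence $w(\cD')=e(u')$, and by induction a permutation of $[p]$ turns $\cD'$ into $\cI_{u'}$.
\end{proof}

\begin{lemma}\label{lem:tight}
Every optimal standard family $\cF$ has the following properties.
\begin{itemize}
\item[(i)] $S_j=[j]$ for $k\le j\le n$.
\item[(ii)] $\lambda(A)\in\{k-1,k\}$ for every $A\in\cR\setminus\{[k]\}$.
\item[(iii)] $\cQ_A=\{X\subseteq[n]:X^\circ=A\}$ for every $A\in\cF$.
\item[(iv)] $A\cup\{x\}\in\cF$ for every $A\in\cF$ and every $x\in K_A$.
\end{itemize}
\end{lemma}

\begin{proof}
Equality in~\eqref{eq:total} means that $w(\cR)=\beta$ and that $S_j=[j]$ for $j>k$. If $k=n$, then (i) is trivial, and $\delta=0$ by Proposition~\ref{prop:rest}. By~\eqref{eq:delta}, this gives (ii) and equality in~\eqref{eq:packing}.

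If $k<n$, then $\delta=1$. In this case,
$$\sum_{j=k+1}^n2^{-\lambda(S_j)}=\sum_{j=k+1}^{n-1}2^{-j-1}+2^{-n}=2^{-k-1}.$$
So by~\eqref{eq:packing}, the second part of $\delta$ in~\eqref{eq:delta} is at least $\frac12$. The set $S_k$ belongs to $\cR$ and satisfies $\lambda(S_k)=|S_k|+1\geq k+1$, so it contributes at least $\frac12$ to the first part. Since $\delta=1$, both estimates are equalities and all other terms vanish. Again we obtain (i), (ii) and equality in~\eqref{eq:packing}.

Thus the subcubes cover $2^{[n]}$ in both cases, and (iii) follows from Lemma~\ref{lem:keys}. For (iv), let $X=A\cup\{x\}$ with $x\in K_A$. Then $X\notin\cQ_A$, so $X^\circ\neq A$ by (iii). As $A\subseteq X^\circ\subseteq X$, we have $X=X^\circ\in\cF$.
\end{proof}

\begin{proof}[Proof of the case of equality in Theorem~\ref{thm:main}]
The family $\cE(n,m)$ is optimal by Lemma~\ref{lem:construction}. Conversely, let $\cF$ be optimal. It contains the empty set by~\eqref{eq:noempty}, so we may assume that it is standard and use properties (i)--(iv) of Lemma~\ref{lem:tight}.

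We first observe that
\begin{equation}\label{eq:stay}
A\cup\{x\}\in\cR\qquad\text{for all }A\in\cR\setminus\{[k]\}\text{ and }x\in K_A .
\end{equation}
Indeed, $A\cup\{x\}$ belongs to $\cF$ by (iv), and its size is at most $\lambda(A)\le k$ by (ii). So it is none of the sets $S_j$ with $j>k$. The only member with an empty key is $[n]$, which does not lie in $\cR\setminus\{[k]\}$. Starting from any member of $\cR$, we can therefore apply~\eqref{eq:stay} repeatedly until we reach $[k]$. This proves that $\cR\subseteq2^{[k]}$. Now~\eqref{eq:stay} also shows that $K_A\subseteq[k]$ for every $A\in\cR\setminus\{[k]\}$. For such $A$, property (ii) gives
\begin{equation}\label{eq:two}
|\cQ_A\cap2^{[k]}|=2^{k-\lambda(A)}\le2 .
\end{equation}

The family $\cC=2^{[k]}\setminus\cR$ has $r$ members. If $r=0$, then $\cF=\cE(n,m)$ by (i). Otherwise, let $C\in\cC$ and $A=C^\circ$. Then $A$ is a proper subset of $C$, so $A\in\cR\setminus\{[k]\}$. By (iii), the subcube $\cQ_A$ contains $C$, and hence all sets between $A$ and $C$. It follows from~\eqref{eq:two} that $C=A\cup\{b\}$ for some point $b\notin A$. Since $C^\circ=A$, no member of $\cF$ inside $C$ contains $b$. Thus every set $X$ with $b\in X\subseteq C$ belongs to $\cC$.

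In particular, $\{b\}^\circ=\emptyset$, so $\{b\}\in\cQ_\emptyset$ by (iii). Applying~\eqref{eq:two} to the empty set, we see that there is at most one such point in $[k]$. So $b$ does not depend on $C$. A permutation of $[k]$ fixes the sets $[k+1],\ldots,[n]$, and after such a permutation we have $b=k$. Then
$$\cC=\big\{X\cup\{k\}:X\in\cD\big\}$$
for a down-set $\cD\subseteq2^{[k-1]}$ with $r$ members. Finally, $w(\cR)=\beta=w(\cH)$ implies $w(\cD)=e(r)$. By Lemma~\ref{lem:unique}, a permutation of $[k-1]$ turns $\cD$ into $\cI_r$, and thus $\cF$ into $\cE(n,m)$.
\end{proof}

\section{The minimum $\ell$-fold weight}\label{sec:fold}

Proposition~\ref{prop:rest} bounds the average size of the members of $\cR$ on their own. We can therefore apply convexity to these sets and count the staircase separately. The implied constants in this section depend only on $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
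Adding or removing the empty set changes $m$ by one and leaves $w_\ell$ unchanged. So it is enough to consider $m\geq n+1$, to prove the lower bound for standard families, and to prove the upper bound for $\cE(n,m)$. Write $L=\log_2m$, and note that $k\le L+1$ and $t\le m$.

The function $x\mapsto\max\{x-\ell,0\}^\ell/\ell!$ is convex and nondecreasing, and it is at most $\binom{x}{\ell}$ at every nonnegative integer $x$. By Proposition~\ref{prop:rest} and~\eqref{eq:beta}, the members of $\cR$ have average size at least $\frac k2-1$. Jensen's inequality gives
$$w_\ell(\cR)\geq\frac{t}{\ell!}\max\Big\{\frac k2-1-\ell,\,0\Big\}^\ell=\frac{tk^\ell}{2^\ell\,\ell!}-O(mL^{\ell-1}).$$
In the other direction, if $k\geq1$, then by Chebyshev's inequality at most $2^kk^{-1/3}$ subsets of $[k]$ have more than $\frac k2+k^{2/3}$ elements. Since $2^k<2t$, we get
$$w_\ell(\cH)\le\frac{t}{\ell!}\Big(\frac k2+k^{2/3}\Big)^\ell+2tk^{\ell-1/3}=\frac{tk^\ell}{2^\ell\,\ell!}+O(mL^{\ell-1/3}),$$
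which is trivially true for $k=0$ as well. The chain in $\cE(n,m)$ contributes exactly
$$\sum_{j=k+1}^n\binom j\ell=\binom{n+1}{\ell+1}-\binom{k+1}{\ell+1}=\frac{n^{\ell+1}}{(\ell+1)!}+O(n^\ell+L^{\ell+1}),$$
and by Lemma~\ref{lem:stair}, the sets $S_{k+1},\ldots,S_n$ of a standard family contribute at least as much.

It remains to replace $tk^\ell$ by $mL^\ell$. We have $k=\log_2t+O(1)$ and $0\le m-t\le n$, and the derivative of $x(\log_2x)^\ell$ is $O(L^\ell)$ for $1\le x\le m$. Hence $tk^\ell=mL^\ell+O(mL^{\ell-1}+nL^\ell)$. Both bounds therefore take the form
$$\frac{n^{\ell+1}}{(\ell+1)!}+\frac{mL^\ell}{2^\ell\,\ell!}+O\big(mL^{\ell-1/3}+n^\ell+nL^\ell\big).$$
The first two error terms are negligible, since $n\geq L\to\infty$. The third is $o(mL^\ell)$ if $n\le\sqrt m$, and $o(n^{\ell+1})$ otherwise.
\end{proof}

\section{Small separating families satisfy Frankl's conjecture}\label{sec:frankl}

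For $n\geq3$, we have $W(n,n+2)=\binom{n+1}{2}+1<\frac12n(n+2)$. Thus the average degree can drop below $m/2$ as soon as $m=n+2$, and the weight alone does not give Theorem~\ref{thm:frankl}. In this final section, we remove the staircase once more, but use an entropy inequality for the remaining sets. It belongs to the series of results \cite{ahs,chase,sawin} that raised the constant in Gilmer's theorem \cite{gilmer} to $\frac{3-\sqrt5}{2}$. We use the form given by Chase and Lovett, which rests on a one-variable inequality proved by Alweiss, Huang and Sellke \cite{ahs}. Let $H$ denote Shannon entropy in bits, and let $\varphi=\frac{\sqrt5-1}{2}$.

\begin{theorem}[{\cite[Claim 4.1]{chase}}]\label{thm:entropy}
Let $A$ and $B$ be independent, identically distributed random subsets of $[n]$, and suppose that $\mathbb{P}(x\notin A)\geq p$ for every $x\in[n]$. Then $H(A\cup B)\geq\frac{p}{\varphi}H(A)$.
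\end{theorem}

Write $\Delta$ for the maximum degree. In a standard family, the point $1$ lies in $S_1,\ldots,S_n$, so we always have $\Delta\geq n$.

\begin{proposition}\label{prop:entropy}
If $\cF$ is a standard family and $q=m-n-1\geq2$, then
\begin{equation}\label{eq:entropy}
1-\frac{\Delta-n}{q}\le\varphi\,\frac{\log_2(q+n+1)}{\log_2q}.
\end{equation}
\end{proposition}

\begin{proof}
The family $\cG=\cF\setminus\{S_0,S_1,\ldots,S_n\}$ has $q$ members. We claim that every point $y$ lies in at most $\Delta-n$ of them; the argument is similar to one of Hu \cite{hu}. Let $\cF_x$ be the family of members that contain $x$, and choose a point $z$ with $\cF_y\subseteq\cF_z$ for which $\cF_z$ is maximal under inclusion. For every $x\neq z$, maximality and separation give $\cF_z\not\subseteq\cF_x$, so $z\in M(\{x\})=S_{x-1}$. Since also $z\in S_n$, the point $z$ lies in $n$ sets of the staircase. Hence it lies in at most $\Delta-n$ members of $\cG$, and the same follows for $y$.

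Now let $A$ and $B$ be independent uniformly random members of $\cG$. Then $H(A)=\log_2q$. The union $A\cup B$ always lies in $\cF$, so $H(A\cup B)\le\log_2m$. Apply Theorem~\ref{thm:entropy} with $p=1-(\Delta-n)/q$.
\end{proof}

The range $m\le4n$ requires a numerical estimate.

\begin{lemma}\label{lem:numerical}
For real numbers $x\geq13$ and $y\geq\max\{13,\frac{x+2}{3}\}$, we have
$$f(x,y):=\Big(\frac12-\varphi+\frac{y}{2x}\Big)\ln x-\varphi\ln\Big(1+\frac{y+1}{x}\Big)>0 .$$
\end{lemma}

\begin{proof}
The derivative with respect to $y$ is $\frac{\ln x}{2x}-\frac{\varphi}{x+y+1}>0$, so we only need to consider the least admissible value of $y$. For $13\le x\le37$, this value is $13$, and
$$xf(x,13)=\Big(\frac{13}{2}-\Big(\varphi-\frac12\Big)x\Big)\ln x-\varphi x\ln\Big(1+\frac{14}{x}\Big).$$
The first term is concave, and it exceeds $7.6$ at both $x=13$ and $x=37$. The subtracted term is increasing, and it is less than $7.4$ at $x=37$. So the difference is positive.

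For $x\geq37$, the least value is $y=\frac{x+2}{3}$. Using $\ln(\frac43+\frac5{3x})\le\ln\frac43+\frac5{4x}$, we obtain
$$f(x,y)\geq\Big(\frac23-\varphi\Big)\ln x+\frac1x\Big(\frac{\ln x}{3}-\frac{5\varphi}{4}\Big)-\varphi\ln\frac43\geq0.048\ln x+\frac{0.4}{x}-0.178 .$$
The last expression is increasing for $x\geq37$ and exceeds $0.006$ at $x=37$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frankl}]
Vu\v{c}kovi\'c and \v{Z}ivkovi\'c \cite{vz} proved, with the help of a computer, that Frankl's conjecture holds for all union-closed families on at most $12$ points. So for the first statement, suppose that $n\geq13$, $m\le4n$ and $\Delta<m/2$. Then $n\le\Delta\le2n-1$ and $m\geq2\Delta+1$. These inequalities for $\Delta$ remain true if the empty set is added, and we use nothing else about $m$. So we may assume that $\cF$ is standard.

Put $x=2\Delta-n$. Then $n\le x\le3n-2$ and $x\le q$. For fixed $\Delta$ and $n$, the left side of~\eqref{eq:entropy} is nondecreasing in $q$, and the right side is decreasing. Hence~\eqref{eq:entropy} also holds with $x$ in place of $q$, that is,
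$$\frac12+\frac{n}{2x}\le\varphi\,\frac{\ln(x+n+1)}{\ln x}.$$
This says that $f(x,n)\le0$, contrary to Lemma~\ref{lem:numerical}.

For the second statement, we may again assume that $\cF$ is standard, and also that $m\geq4$. If $q<\sqrt m$, then the bound $\Delta\geq n$ is already sufficient. Otherwise, \eqref{eq:entropy} and the inequality $q\log_2(m/q)\le m$ give
$$\Delta\geq n+(1-\varphi)q-\varphi\,\frac{q\log_2(m/q)}{\log_2q}\geq n+(1-\varphi)(m-n-1)-\frac{2\varphi m}{\log_2m}.$$
This is the required bound, because $1-\varphi=\frac{3-\sqrt5}{2}$. It can be rewritten as
$$\Delta-\frac m2\geq\Big(\varphi-\frac12\Big)\big((3+\sqrt5)n-m\big)-O\Big(\frac{m}{\log m}\Big),$$
which proves the last statement.
\end{proof}

Lo Faro \cite{lofaro} and Roberts and Simpson \cite{roberts} showed that a minimal counterexample to Frankl's conjecture satisfies $m\geq4n-1$ (see also \cite{hu}). Together with \cite{vz}, this means that a counterexample has at least $51$ members. Theorem~\ref{thm:frankl} does not assume minimality, and it improves this number slightly.

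\begin{corollary}
Frankl's conjecture holds for all union-closed families with at most $52$ members.
\end{corollary}

\begin{proof}
Identifying points that lie in the same members changes neither $m$ nor $\Delta$, so a counterexample may be assumed to be separating. Then $n\geq13$ by \cite{vz}, and $m\geq4n+1\geq53$ by Theorem~\ref{thm:frankl}.
\end{proof}

The constant $3+\sqrt5$ has a natural explanation. Hu observed (see \cite{bruhn,massberg}) that if Frankl's conjecture holds for all separating families with $m\le cn$, where $c>2$, then every union-closed family with a nonempty member has a point in at least a fraction $\frac{c-2}{2(c-1)}$ of its members. For $c=3+\sqrt5$, this fraction is exactly $\frac{3-\sqrt5}{2}$. Theorem~\ref{thm:frankl} can thus be viewed as an asymptotic converse of Hu's observation for this value. Slightly larger fractions are known to hold \cite{sawin}, and we have not tried to transfer these refinements.

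\end{document}
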